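# Trapping potential of atoms around an optical nanofiber reconstructed through the work of a probe beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** An off-resonance probe guided by an optical nanofiber (ONF) reveals the oscillation frequencies of atoms trapped around it. We show theoretically that it can also give the unperturbed trapping potential, with no assumed functional form. A ramp of the probe pushes the atoms across the trap, the transmitted field records the work done on them, and a Legendre transform converts this work into the potential. We bound the error at all visited points at once, for any initial motional state, anharmonicity and ramp speed. The shot noise of the whole curve is set by that of its end point, which reaches the quantum limit for quasi-static probing with coherent light. When scattering is negligible, ramps at several trap powers cancel the bias from thermal and zero-point motion to any order. For published parameters we estimate that a 60 μs ramp covers 80% of the trap depth, with shot noise below 2% of the depth.

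---

Atoms held near an optical nanofiber (ONF) couple efficiently to its guided mode. The standard trap combines a repulsive blue-detuned evanescent field with an attractive red-detuned standing wave [1–3]. Its wells are strongly anharmonic, and their shape depends on powers and polarizations at the waist that are hard to measure. This shape controls how quickly the atoms dephase, decouple from the light and escape.

The phase and polarization of a guided probe give non-destructive access to the atoms [4,5]. Solano, Fatemi, Orozco and Rolston [6] used the force of such a probe to set them oscillating, and read the radial and azimuthal frequencies from its polarization. The probe shifted both frequencies, so the bare values came from a simulation. Sideband spectroscopy has since resolved the quantized motion [7,8]. Force-free Raman pulses have tracked thermal wave packets, which were compared with trajectories in a calculated potential [9]. Most recently, transmission transients were explained by heating in a calculated Morse potential [10]. In all of these works, the shape of the well away from its minimum is an input.

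For other systems, an in-trap interferometer has been proposed to measure frequencies and bound anharmonicities [11]. In a superconducting oscillator, forces have been reconstructed point by point [12]. That method requires state preparation and a deconvolution whose noise gain grows exponentially with the square of the spatial frequency.

In this letter we show how to obtain the bare potential of an ONF trap over most of its depth from the ingredients of Ref. [6], a guided probe and polarization-resolved heterodyne detection. We turn the probe on gradually and use the displacement that it causes to scan the well. The inversion is explicit and does not amplify errors. All results are analytical, and we report no experiment or simulation.

Several of the underlying ideas come from other fields. Probe-induced displacement is a known source of optical nonlinearity [13], and work measurements give molecular free-energy profiles [14]. Legendre transforms of energy curves are the basis of Hall's spectral inversion [15], in which the unknown potential is the term whose strength is varied. Our removal of the motional bias adapts zero-noise extrapolation [16].

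We consider $N$ independent atoms of mass $m$ in an unknown three-dimensional potential $U(\mathbf r)$, whose minimum defines the zero of energy. As in Ref. [6], we keep only the scalar polarizability. A quasi-linearly polarized probe with photon flux $\Phi$ and polarization angle $\psi$ has the real amplitude $\boldsymbol\alpha=\sqrt\Phi\,(\cos\psi,\sin\psi)$. It adds the light shift

$$
P_t(\mathbf r)=\hbar\Phi\,[\theta_0(r)+\theta_2(r)\cos2(\phi-\psi)]
\equiv\hbar\,\boldsymbol\alpha^{T}\Theta(\mathbf r)\,\boldsymbol\alpha . \tag{1}
$$

The symmetric matrix $\Theta$ is fixed by the fiber mode and the polarizability, and changes sign with the detuning. If the probe has several well-separated tones, $\boldsymbol\alpha$ lists all their amplitudes and $\Theta$ is block diagonal. A sweep is a smooth function $\boldsymbol\alpha(t)$ on $0\le t\le T$ with $\boldsymbol\alpha(0)=0$.

We assume that $V_t=U+P_t$ has a unique, non-degenerate minimum $\mathbf r_t$ in each site, with value $E(t)$. We call the curve $\mathbf r_t$ the path. We neglect escape from the site. Accordingly, we continue the potentials outside the explored region so that they and their derivatives are bounded and $V_t$ stays above $E(t)$ by a finite amount there. Photon scattering is modeled as momentum kicks of zero mean, which deposit an energy $Q(t)$ per atom.

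The matrix that shifts the atomic energy also shifts the phase of the light. An optically thin sample transmits the amplitude $\boldsymbol\alpha-iN\langle\Theta\rangle\boldsymbol\alpha$, so detection of the phase quadrature gives

$$
\mathbf Y(t)=N\langle\Theta\rangle_t\,\boldsymbol\alpha(t)+\frac{\boldsymbol\xi(t)}{2\sqrt\eta}. \tag{2}
$$

Here $\boldsymbol\xi$ is unit white noise and $\eta$ is the efficiency, at most $1/2$ for heterodyne detection. Equation (2) replaces the sum over atoms by its mean. The reconstruction consists of one integral and one maximization,

$$
\hat W(t)=\frac{2\hbar}{N}\int_0^t\mathbf Y\cdot\dot{\boldsymbol\alpha}\,dt',
\qquad
\hat U(\mathbf r)=\max_{0\le t\le T}\,[\hat W(t)-P_t(\mathbf r)] . \tag{3}
$$

Only the polarization component along $\dot{\boldsymbol\alpha}$ has to be detected.

Three quantities control the systematic error, although none is needed to evaluate Eq. (3). The first is the motional energy. With $H_t=p^2/2m+V_t$, let $\epsilon(t)=\langle H_t\rangle-E(t)$ and $\epsilon_1=\epsilon(0)+Q(T)$. The second measures the speed of the sweep. With $\mathbf u=\dot{\mathbf r}_t$,

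$$
\epsilon_u=\frac m2\Big(|\mathbf u(T)|+\int_0^T|\dot{\mathbf u}|\,dt\Big)^2 , \tag{4}
$$

which falls as $T^{-2}$ when the sweep is slowed down.

The third measures how much the well tightens. Let $v_t(\mathbf x)=V_t(\mathbf r_t+\mathbf x)-E(t)$, choose $k(t)\ge0$ such that $\partial_tv_t\le k\,v_t$ for all $\mathbf x$, and set $K=\int_0^Tk\,dt$. Such a $k$ exists because $\partial_tv_t$ is bounded and vanishes quadratically at $\mathbf x=0$, while $v_t$ is positive definite there and bounded away from zero elsewhere. The number $K$ does not depend on the speed, and it is zero if the well only softens.

Our main result is that, for every initial state and every $\zeta>0$, with probability at least $1-2e^{-\zeta^2/2}$,

$$
\max_{\mathbf r\in\text{path}}|\hat U(\mathbf r)-U(\mathbf r)|\le b+\zeta\sigma , \tag{5}
$$

where

$$
b=\max\big\{\epsilon_1,\ e^{K}(\sqrt{\epsilon_1}+\sqrt{\epsilon_u})^2-\epsilon_1\big\},
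\qquad
\sigma^2=\frac{\hbar^2}{\eta N^2}\int_0^T|\dot{\boldsymbol\alpha}|^2dt . \tag{6}
$$

The motion may be quantum or classical. We do not assume that it is harmonic, separable, thermal or adiabatic.

To prove Eq. (5) we begin with the inversion. By the definition of $E$, we have $U(\mathbf r)\ge E(t)-P_t(\mathbf r)$ for all $t$, with equality when $\mathbf r=\mathbf r_t$. Therefore $U(\mathbf r)=\max_t[E(t)-P_t(\mathbf r)]$ on the path. The maxima of two functions differ by no more than the functions do, so on the path

$$
|\hat U(\mathbf r)-U(\mathbf r)|\le\max_t|\hat W(t)-E(t)| . \tag{7}
$$

Off the path, the right side still bounds $\hat U-U$ from above. The largest of the estimates from several sweeps thus recovers $U$ on the union of their paths, without knowledge of which sweep passed where.

Next we compare $E$ with the mean $W$ of $\hat W$. Equations (1)–(3) give $\dot W=\langle\partial_tP_t\rangle$, so $W$ is the work done on each atom. Since $d\langle H_t\rangle/dt=\dot W+\dot Q$ and $E(0)=0$,

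$$
W(t)-E(t)=\epsilon(t)-\epsilon(0)-Q(t). \tag{8}
$$

This is at least $-\epsilon_1$, because $\epsilon\ge0$. For an upper bound we pass to the frame of the moving minimum, as is usual in atomic transport [17], and define

$$
\tilde\epsilon=\Big\langle\frac{|\mathbf p-m\mathbf u|^2}{2m}+v_t(\mathbf r-\mathbf r_t)\Big\rangle
=\epsilon-\mathbf u\cdot\langle\mathbf p\rangle+\frac{m u^2}{2}.
$$

Initially $\partial_tP_t=0$, so $\mathbf u(0)=0$ and $\tilde\epsilon(0)=\epsilon(0)$. We differentiate, using $d\langle\mathbf p\rangle/dt=-\langle\nabla V_t\rangle$ and $\partial_tv_t=\partial_tV_t+\mathbf u\cdot\nabla V_t-\dot E$. With $|\langle\mathbf p-m\mathbf u\rangle|\le\sqrt{2m\tilde\epsilon}$ we obtain

$$
\dot{\tilde\epsilon}=\langle\partial_tv_t\rangle-\dot{\mathbf u}\cdot\langle\mathbf p-m\mathbf u\rangle+\dot Q
\le k\tilde\epsilon+|\dot{\mathbf u}|\sqrt{2m\tilde\epsilon}+\dot Q . \tag{9}
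$$

The function

$$
g(t)=e^{\int_0^tk\,dt'}\Big[\sqrt{\epsilon(0)+Q(t)}+\sqrt{m/2}\int_0^t|\dot{\mathbf u}|\,dt'\Big]^2
$$

has the same initial value and satisfies $\dot g\ge kg+|\dot{\mathbf u}|\sqrt{2mg}+\dot Q$. Hence $\tilde\epsilon\le g$. If $\epsilon(0)=0$, we replace it in $g$ by a positive number and let that number tend to zero. The definition of $\tilde\epsilon$ also gives $\sqrt\epsilon\le\sqrt{\tilde\epsilon}+\sqrt{m/2}\,|\mathbf u|$. Since $|\mathbf u(t)|+\int_0^t|\dot{\mathbf u}|\,dt'$ never decreases,

$$
\epsilon(t)\le e^K\big(\sqrt{\epsilon(0)+Q(t)}+\sqrt{\epsilon_u}\big)^2 . \tag{10}
$$

Inserted in Eq. (8), this gives an upper bound that does not decrease with $Q$. Therefore $|W-E|\le b$ at all times.

Finally, the noise $\hat W-W=(\hbar/N\sqrt\eta)\int_0^t\boldsymbol\xi\cdot\dot{\boldsymbol\alpha}\,dt'$ is a time-changed Brownian motion with final variance $\sigma^2$. By the reflection principle, its modulus exceeds $\zeta\sigma$ at some time with probability at most $2e^{-\zeta^2/2}$. Together with Eq. (7), this proves Eq. (5). The error does not depend on the number of points reconstructed, and no smoothing is required.

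For one tone of fixed polarization and final flux $\Phi_1$, the Cauchy–Schwarz inequality shows that $\sigma$ is smallest when the amplitude rises linearly. Then

$$
\sigma=\frac{\hbar}{N}\sqrt{\frac{\Phi_1}{\eta T}} . \tag{11}
$$

This is the quantum limit for estimating the potential at the end of the path in the quasi-static regime, where the atoms sit at the instantaneous minimum. To show it, we allow any waveform of this tone with duration $T$ and flux up to $\Phi_1$, and any measurement of the light that survives the loss $1-\eta$. We suppose that the position varies monotonically with the flux, and write $\Phi(\mathbf r)$ for the flux that holds the atoms at $\mathbf r$. Consider the potentials $U+\chi\,\delta U$, where on the path

$$
\delta U(\mathbf r)=\sqrt{\Phi(\mathbf r)+\Phi_0}-\sqrt{\Phi_0},\qquad\Phi_0>0 .
$$

To first order, a minimum changes by the value of the perturbation at its location. Regarding $E$ as a function of the amplitude, we have $\partial_\chi E=\sqrt{\alpha^2+\Phi_0}-\sqrt{\Phi_0}$, and so $|\partial_\alpha\partial_\chi E|\le1$.

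The phase of the probe is $N\,\partial_\alpha E/(2\hbar\alpha)$, so the transmitted amplitude obeys $|\partial_\chi\alpha_{\rm out}|\le N/2\hbar$. The quantum Fisher information of this coherent state is $4\eta\int|\partial_\chi\alpha_{\rm out}|^2dt\le\eta N^2T/\hbar^2$, whatever the waveform. By the quantum Cramér–Rao inequality [18], an unbiased estimate of the potential at the end point has variance at least

$$
\frac{\hbar^2}{\eta N^2T}\big(\sqrt{\Phi_1+\Phi_0}-\sqrt{\Phi_0}\big)^2 .
$$

As $\Phi_0\to0$ this becomes the square of Eq. (11). Our estimate attains it for small noise. Its error at the end point lies between the noise in $\hat W(T)$ and the noise at the maximizing time in Eq. (3), and that time tends to $T$ as $\sigma\to0$.

Averaging reduces $\sigma$ but not $b$, which remains of the order of the zero-point energy even after ground-state cooling. This bias can be removed without knowing the temperature. We multiply all trap and probe powers by $\lambda^{-2}$ and the duration of the sweep by $\lambda$. For this step we neglect scattering and surface forces. In the rescaled time, the Schrödinger equation is then the original one with $\hbar$ replaced by $\hbar'=\lambda\hbar$ and with $V_t$ unchanged. Let $W_\lambda(t)$ be $\lambda^2$ times the mean work measured at time $\lambda t$.

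We take the initial state to be a mixture of finitely many trap levels whose harmonic approximations are non-degenerate, with unknown weights independent of $\lambda$. A slow change of the overall trap power prepares such states, since it preserves the populations of isolated levels [19]. For $J$ distinct values $\lambda_i$, choose the weights $c_i$ that solve $\sum_ic_i\lambda_i^j=\delta_{j0}$ for $0\le j<J$. We claim that, uniformly in $t$,

$$
\Big|\sum_ic_iW_{\lambda_i}(t)-E(t)\Big|\le e^K\epsilon_u+O(\hbar^J). \tag{12}
$$

The remainder is taken at fixed $V_t$, $T$ and populations, and its constant depends on them. Physically, the small parameter is the ratio of the vibrational energy to the trap depth.

The proof uses the semiclassical expansion of wave packets [20]. Let $\mathbf r_c(t)$, $\mathbf p_c(t)$ and $S(t)$ be the position, momentum and action of a classical atom that starts at rest at the bare minimum. Write the wave function as $\hbar'^{-3/4}e^{i[S+\mathbf p_c\cdot(\mathbf r-\mathbf r_c)]/\hbar'}\Psi(\mathbf q,t)$, with $\mathbf q=(\mathbf r-\mathbf r_c)/\sqrt{\hbar'}$. Then

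$$
i\partial_t\Psi=\Big[-\frac{\nabla_q^2}{2m}+V^{(2)}+\sum_{l\ge3}\hbar'^{\,l/2-1}V^{(l)}\Big]\Psi , \tag{13}
$$

where $V^{(l)}(\mathbf q,t)$ is the Taylor term of degree $l$ of $V_t$ at $\mathbf r_c$. Each occupied eigenfunction has an $L^2$-asymptotic series $\sum_j\hbar'^{j/2}\Psi_j$, given by perturbation theory about the harmonic oscillator [21]. Its terms are polynomials times a Gaussian, and $\Psi_j$ has parity $(-1)^j$ relative to $\Psi_0$.

We now solve Eq. (13) order by order. The quadratic Hamiltonian preserves parity and rapid decay. The source for $\Psi_j$ is $\sum_{l=3}^{j+2}V^{(l)}\Psi_{j+2-l}$, which has relative parity $(-1)^j$, so both properties persist. The series truncated at $j=2J-1$ solves Eq. (13) with a residual of norm $O(\hbar'^J)$, because the derivatives of $V_t$ are bounded. By unitarity it is within $O(\hbar'^J)$ of the true state up to time $T$.

When we insert this series in $\langle\partial_tP_t\rangle$ and expand $\partial_tP_t$ about $\mathbf r_c$, every half-integer power of $\hbar'$ multiplies the integral of an odd function. Thus

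$$
W_\lambda(t)=W_c(t)+\sum_{j=1}^{J-1}(\lambda\hbar)^jw_j(t)+O(\hbar^J),
$$

where $W_c$ is the work done on the classical atom and the $w_j$ do not depend on $\lambda$. The weights $c_i$ cancel the sum. Equations (8) and (10) with $\epsilon(0)=Q=0$ give $0\le W_c-E\le e^K\epsilon_u$, which proves Eq. (12).

With the combined record in Eq. (3), the right side of Eq. (12) replaces $b$, and the noise variance becomes $\sigma^2\sum_ic_i^2\lambda_i$. The simplest choice, $2W_{1/2}-W_1$, needs one additional sweep at four times the power and raises the noise by $\sqrt3$. It cancels the leading bias from all three motional modes, including the axial one that the probe does not see.

These results hold for the exact fiber modes on any path. It remains to find which paths are available. If $\theta_2\theta_2'\ne0$ at the bare minimum, the gradients of $\theta_2\cos2\phi$ and $\theta_2\sin2\phi$ are independent. By the implicit function theorem, probes with both signs of the detuning then reach a full transverse neighborhood.

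When the evanescent intensities are approximated by exponentials, they reach every transverse point. Let $\theta_0,\theta_2\propto\gamma=e^{-\kappa r}$. In the plane of an antinode, which contains the minimum, the optical potential is

$$
U=A(\phi)\gamma^{\mu}-B(\phi)\gamma^{\nu}+\text{const},
$$

with $A\ge0$, $B>0$ and $\phi$ taken modulo $\pi$. If the probe wavelength lies between the two trapping wavelengths, as in Ref. [6], then $\mu\ge1>\nu>0$. Both terms are convex in $\gamma$, and $\partial_\gamma^2U>0$ even beyond the inflection point of $U(r)$.

Three linear polarizations, each with either sign of the detuning, produce any light shift of the form

$$
P=\gamma\,[f_0+f_1\sin2(\phi-\phi_1)+M\sin^2(\phi-\phi_1)] .
$$

A target $(\gamma_1,\phi_1)$ is stationary if $f_0=-\partial_\gamma U$ and $2\gamma_1f_1=-\partial_\phi U$ there. The last term acts as a penalty function. It adds $2M\gamma_1$ to $\partial_\phi^2V$ and leaves the rest of the Hessian unchanged, so the target is a non-degenerate local minimum for some $M=M_0$.

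The other points at which $V$ is no higher then form a compact set, if we include $\gamma=0$. By strict convexity this set avoids the ray $\phi=\phi_1$ and the limit $\gamma=0$, which are the only zeros of the penalty. A larger $M$ therefore makes the target the unique minimum. By continuity and compactness, one $M$ serves for a whole path, and it can be turned on first without moving the bare minimum. An outward radial sweep needs only one blue-detuned tone, polarized like the blue trapping beam. In a real trap, surface attraction ends the accessible range on the inner side, and the decreasing depth ends it on the outer side.

We can check the method against a solvable radial model. The Morse potential $U=D(1-y)^2$, with $y=e^{-a(r-r_0)}$, is a good approximation to calculated ONF traps [10]. A probe that decays like the blue trapping light adds $P=sDy^2$, with $s\propto\Phi$. The total potential is again of Morse form, with depth $D/(1+s)$ and minimum $E=Ds/(1+s)$ at $y=1/(1+s)$. Maximizing $E-sDy^2$ over $s$ returns $D(1-y)^2$. The well only softens as $s$ grows, so $K=0$.

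With $\omega=a\sqrt{2D/m}$, the levels lie above the minimum by $\hbar\omega(n+\tfrac12)/\sqrt{1+s}-[\hbar\omega(n+\tfrac12)]^2/4D$. The second term does not depend on $s$, and a slow sweep gives

$$
W_\lambda=\frac{Ds}{1+s}-\lambda\,\hbar\omega\big(\bar n+\tfrac12\big)\Big(1-\frac1{\sqrt{1+s}}\Big). \tag{14}
$$

Here two powers remove the bias exactly, for any populations of the levels that remain bound.

For an estimate we take from Ref. [6] $^{87}$Rb atoms at 15 μK, with $D=500$ μK and $\omega/2\pi=252$ kHz, and we set $N=300$. We attribute the shift to 197 kHz, caused by 70 nW of probe at a detuning $\Delta/2\pi=200$ MHz, to $s=0.64$. This calibration is only indicative, since it depends on the polarization. The ramp $s=9t^2/T^2$ with $T=60$ μs then ends near 1 μW. It moves the atoms by $(\ln10)/a\approx450$ nm, to $U=0.81D$.

Equation (11) gives $\sigma\approx9$ μK for one shot with $\eta=1/2$, and Eq. (4) gives $\epsilon_u=36D/(\omega T)^2\approx2$ μK. The two-level scattering rate $\Gamma P/\hbar\Delta$, with $\Gamma$ the natural linewidth, amounts to about 19 photons per atom. At roughly 0.5 μK per photon, $Q\approx10$ μK. With $\epsilon(0)\approx16$ μK we find $b\approx26$ μK, or 5% of the depth, before extrapolation. Including the other two modes would roughly triple $\epsilon(0)$.

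The same rate gives 19 photons for one of the four 40 μs pulses of Ref. [6]. The radial curve therefore costs as much scattering as one measurement of the frequencies. The well is still 50 μK deep at the end of the ramp. Its frequency $\omega_s$ obeys $|\dot\omega_s|/\omega_s^2\le3/\omega T\approx0.03$, so a smooth reverse ramp returns the atoms almost adiabatically, at the cost of a second dose. The 370 μs lifetime observed under probing [6] suggests that one dose removes about a tenth of the atoms, a loss that our model omits. A larger detuning is preferable for precise work. At ten times the detuning and power, the ramp scatters two photons per atom, and 100 shots give $\sigma\approx3$ μK.

The method tolerates differences between sites. If each site potential is within $\delta$ of $U$, each minimum is within $\delta$ of $E(t)$. Equation (5) then holds with the site average of $b$ and an added $2\delta$. The fluctuation omitted in Eq. (2) is the spread of the single-atom work divided by $\sqrt N$. For an exponential profile, an error in the polarizability only translates $\hat U$ radially.

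The energy scale is set by $N$, which can be counted [5] or found from one frequency measured as in Ref. [6]. For atoms at the minimum, differentiating the radial equilibrium condition gives $d(1/\vartheta)/d\Phi=\hbar\kappa^2/(Nm\omega_s^2)$, where $\vartheta$ is the total probe phase. The main technical demand is the phase reference. An offset $\delta\vartheta$ adds $\hbar\Phi\,\delta\vartheta/N$ to $\hat W$, about 10 μK for 0.1 mrad in the example. Our bounds concern $U$ and not its derivatives, so resonant methods remain appropriate when only the frequencies are wanted. Vector and tensor light shifts lie outside the model.

We have shown that the dispersive signal of a guided probe determines the bare potential of an ONF trap wherever the probe can hold the atoms. The error is bounded uniformly, the shot noise reaches the quasi-static quantum limit, and the motional bias can be removed by changing the trap power. The error analysis uses only the fact that one matrix describes both the light shift and the optical phase. It therefore also applies to other nanophotonic waveguides whose probe mode is known.
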